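# Stability of a system coupled to a heat equation: a proof by modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudouin, Seuret and Gouaisbaut gave linear matrix inequalities that guarantee the exponential stability of a linear system connected to the boundary of a heat equation. Their proof estimates a Lyapunov functional along every trajectory. We give a simpler proof, in which the inequalities are evaluated at one vector read off from an eigenfunction. A single Green identity and Bessel's inequality then force the eigenvalue into the open left half-plane. This is enough, because the construction of the solutions also shows that the flow is compact.

## 1. Introduction

An ordinary differential equation (ODE) coupled to a partial differential equation appears whenever a sensor, an actuator or a plant has distributed dynamics. Such a system has infinitely many eigenvalues, so it is useful to have stability tests of finite size, for instance linear matrix inequalities (LMIs).

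One family of tests comes from Lyapunov functionals enriched with Legendre moments of the state. It was developed for delay systems by Seuret and Gouaisbaut [2] and carried over to the heat equation by Baudouin, Seuret and Gouaisbaut [1]. Lhachemi and Prieur [3] obtain different LMIs from Sturm–Liouville expansions. Barreau, Scherer, Gouaisbaut and Seuret [4] recast the Legendre method through integral quadratic constraints. They assume well-posedness and conclude input/output stability.

A second family works in the frequency domain. The Bessel–Legendre inequality is combined with quadratic separation in [5] for delay systems and in [6] for a string equation. For a reaction-diffusion system close to ours, Bajodek, Lhachemi and Valmorbida [7] reduce stability to the location of the characteristic roots, using root asymptotics and a Riesz basis.

Our aim is to reprove the main theorem of [1], with the same LMIs. After a formal Galerkin argument for existence, the proof in [1] bounds a functional from above and below by the energy. It then differentiates the three parts of the functional along solutions, and absorbs lower order terms to close a differential inequality. None of these estimates is needed here. We test the LMIs on a *mode*, that is, a solution of the form $e^{\lambda t}(X,u)$. Time derivatives become multiplications by $\lambda$, the two energy balances of [1] merge into one Green identity, and only a sign has to be determined. That modes suffice follows in a few lines from the existence proof, without asymptotics or basis properties of the modes.

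The LMIs, the moment formulas and the use of Bessel's inequality are due to [1]. Testing an LMI on an eigenvector is the classical argument for Lyapunov's matrix theorem, and [5, 6] are the closest precedents for Legendre moments. Lemmas 1 and 2 are standard parabolic and semigroup arguments (see [8, 9]), which we prove in full. Our contribution is to combine these ideas into a short and complete proof. No result of [1] is assumed.

*Notation.* The transpose and conjugate transpose are $M^\top$ and $M^{\mathsf H}$, and $\mathrm{He}(M)=M+M^\top$. The set of real symmetric $n\times n$ matrices is $\mathbb S^n$, and $\ast$ denotes a block fixed by symmetry. The Euclidean norm is $|\cdot|$. For functions, $\|\cdot\|$ is the norm of $L^2(0,1)$ and a prime is a derivative in $x$. For operators, $\|\cdot\|$ is the operator norm. States may be complex.

*Outline.* Section 2 presents the system and constructs its solutions. Section 3 reduces stability to a property of the modes and recalls the Legendre moments. Section 4 states and proves the theorem.

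## 2. Problem Description

### 2.1 A coupled system

Given $\gamma>0$, $A\in\mathbb R^{n\times n}$, $B\in\mathbb R^{n\times1}$ and $C\in\mathbb R^{1\times n}$, we study, for $t>0$ and $x\in(0,1)$,

$$
\begin{cases}
\dot X(t)=AX(t)+Bu(1,t),\\
\partial_tu(x,t)=\gamma\,\partial_{xx}u(x,t),\\
u(0,t)=CX(t),\qquad \partial_xu(1,t)=0.
\end{cases}\tag{1}
$$

The initial datum $(X^0,u^0)\in\mathbb C^n\times H^1(0,1)$ is compatible, meaning that $u^0(0)=CX^0$. The energy is
$$E(t)=|X(t)|^2+\|u(t)\|^2+\|\partial_xu(t)\|^2 .$$

### 2.2 Existence and regularity of the solutions

Set $v=u-CX$ and $w=(X,v)$. Then $v(0)=v'(1)=0$, and (1) becomes

$$
\dot w=-\Lambda w+Fw,\qquad \Lambda w=(X,-\gamma v''),\qquad Fw=(X+f,\,-Cf),\tag{2}
$$

where $f=(A+BC)X+Bv(1)$. We use the spaces

$$
\begin{aligned}
\mathcal H&=\mathbb C^n\times L^2(0,1), & \|w\|_0^2&=|X|^2+\|v\|^2,\\
\mathcal V&=\mathbb C^n\times\{v\in H^1(0,1):v(0)=0\}, & \|w\|_1^2&=|X|^2+\gamma\|v'\|^2 .
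\end{aligned}
$$

Since $|v(x)|\le\|v'\|$ on $\mathcal V$, the map $F:\mathcal V\to\mathcal H$ is bounded, and $\|w\|_1^2$ is equivalent to $E$.

The canonical basis of $\mathbb C^n$ and the functions $\sqrt2\sin((j+\frac12)\pi x)$, $j\ge0$, form an orthonormal basis of $\mathcal H$. In this basis $\Lambda$ is diagonal, with positive eigenvalues $\mu_k\to\infty$. In terms of the coordinates $w_k$, we have $\|w\|_1^2=\sum\mu_k|w_k|^2$. Moreover, $\sum\mu_k^2|w_k|^2<\infty$ exactly when $v\in H^2(0,1)$ and $v(0)=v'(1)=0$.

Hence $e^{-t\Lambda}$ is a strongly continuous contraction semigroup on $\mathcal V$, compact for $t>0$. Since $\mu e^{-2\mu t}\le 1/t$,

$$
\|e^{-t\Lambda}w\|_1\le t^{-1/2}\|w\|_0 .\tag{3}
$$

A *solution* is a function $w\in C([0,\infty);\mathcal V)$ that satisfies (2) coordinate by coordinate. Equivalently,

$$
w(t)=e^{-t\Lambda}w^0+\int_0^te^{-s\Lambda}Fw(t-s)\,ds .\tag{4}
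$$

Fix $\tau>0$ with $4\|F\|\sqrt\tau\le1$.

**Lemma 1.** *Each $w^0\in\mathcal V$ gives a unique solution $w(t)=S(t)w^0$. The operators $S(t)$ form a semigroup on $\mathcal V$, with $\|S(t)\|\le2$ for $t\le\tau$, and $S(\tau)$ is compact.*

*Proof.* By (3), the integral in (4) is continuous in $t$ with values in $\mathcal V$, and its norm is at most $2\|F\|\sqrt t\,\sup_{[0,t]}\|w\|_1$. The right-hand side of (4) is therefore a contraction of ratio $\frac12$ on $C([0,\tau];\mathcal V)$. Its fixed point satisfies $\sup\|w\|_1\le2\|w^0\|_1$. Restarting at $\tau,2\tau,\dots$ gives a unique global solution, and uniqueness gives the semigroup law.

For $0<\varepsilon<\tau$, the same bound, applied from time $\tau-\varepsilon$, gives
$$\|S(\tau)-e^{-\varepsilon\Lambda}S(\tau-\varepsilon)\|\le4\|F\|\sqrt\varepsilon .$$
Thus $S(\tau)$ is a norm limit of compact operators. $\square$

**Remark 1.** These solutions are the usual strong ones, although the proof below does not use this. Take the squared modulus of $\dot w_k+\mu_kw_k=(Fw)_k$, integrate, and sum over $k$:
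$$\int_0^t\big(\|\dot w\|_0^2+\|\Lambda w\|_0^2\big)\le\|w^0\|_1^2+\int_0^t\|Fw\|_0^2 .$$
So $\partial_tu$ and $\partial_{xx}u$ are locally square integrable in time with values in $L^2(0,1)$, and (1) holds almost everywhere.

### 2.3 Stability and modes

**Definition 1.** System (1) is *exponentially stable* if there are $K,\delta>0$ such that all solutions satisfy

$$
E(t)\le Ke^{-\delta t}\big(|X^0|^2+\|u^0\|_{H^1(0,1)}^2\big),\qquad t\ge0 .\tag{5}
$$

**Definition 2.** A *mode* with eigenvalue $\lambda\in\mathbb C$ is a nonzero pair $(X,u)\in\mathbb C^n\times H^2(0,1)$ such that

$$
\lambda X=AX+Bu(1),\qquad \lambda u=\gamma u'',\qquad u(0)=CX,\qquad u'(1)=0 .\tag{6}
$$

## 3. Main tools

### 3.1 Reduction to the modes

We use three textbook facts.

- A nonzero spectral value of a compact operator on a complex Banach space is an eigenvalue with a finite dimensional eigenspace (F. Riesz; see [10, Chapter 4]).
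- For a bounded operator $S$, $\lim_k\|S^k\|^{1/k}$ is the largest modulus of a spectral value [10, Chapter 10].
- A continuous semigroup of matrices has the form $e^{tG}$ [9, Chapter I].

**Lemma 2.** *If every mode has $\operatorname{Re}\lambda<0$, then (1) is exponentially stable.*

*Proof.* Let $\rho\ne0$ be a spectral value of $S(\tau)$. The space $\ker(S(\tau)-\rho)$ is nonzero and finite dimensional. Each $S(t)$ commutes with $S(\tau)$, so it preserves this space and acts on it as $e^{tG}$ for some matrix $G$. An eigenvector $w$ of $G$ gives a solution $e^{\lambda t}w$, with $e^{\lambda\tau}=\rho$.

By (2), $\mu_kw_k=(Fw-\lambda w)_k$, and this sequence is square summable. So $w=(X,v)$ lies in the domain of $\Lambda$, and $\lambda w=-\Lambda w+Fw$. This says that $(X,v+CX)$ satisfies (6). Hence $\operatorname{Re}\lambda<0$ and $|\rho|<1$.

The spectral radius of $S(\tau)$ is thus less than $1$, so $\|S(k\tau)\|$ decays geometrically in $k$. Since $\|S(t)\|\le2$ on $[0,\tau]$, estimate (5) follows. $\square$

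### 3.2 Legendre moments and Bessel's inequality

The Legendre polynomials $\mathcal L_j$ on $[0,1]$ are orthogonal and satisfy the classical relations (see [11])

$$
\|\mathcal L_j\|^2=\frac1{2j+1},\qquad \mathcal L_j(1)=1,\qquad\mathcal L_j(0)=(-1)^j,\qquad \mathcal L_i'=\sum_j\ell_{ij}\mathcal L_j .
$$

Here $\ell_{ij}=(2j+1)(1-(-1)^{i+j})$ for $j<i$, and $\ell_{ij}=0$ otherwise. With indices running from $0$ to $k$, define the column vectors and matrices

$$
[y]_k=\Big(\int_0^1y\,\mathcal L_j\Big)_j,\quad \mathbf 1_k=(1)_j,\quad\mathbf 1_k^*=((-1)^j)_j,\quad L_k=(\ell_{ij})_{i,j},\quad\mathcal I_k=\operatorname{diag}(2j+1).
$$

Since $L_k$ is strictly lower triangular, the last column of $L_k$ and the last two columns of $L_k^2$ vanish. Deleting these columns gives the matrices $L_{1,k}$ and $L_{2,k}$ respectively. Bessel's inequality reads

$$
[y]_k^{\mathsf H}\,\mathcal I_k\,[y]_k\le\|y\|^2,\qquad y\in L^2(0,1).\tag{7}
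$$

**Property 1.** *If $u\in H^2(0,1)$, $u(0)=CX$ and $u'(1)=0$, then for all $k\ge0$,*

$$
\begin{aligned}
[u']_k&=-\mathbf 1_k^*CX+\mathbf 1_ku(1)-L_k[u]_k,\\
[u'']_k&=L_k\mathbf 1_k^*CX-L_k\mathbf 1_ku(1)-\mathbf 1_k^*u'(0)+L_k^2[u]_k .
\end{aligned}
$$

*Proof.* Integration by parts gives $[y']_k=\mathbf 1_ky(1)-\mathbf 1_k^*y(0)-L_k[y]_k$. Take $y=u$, then $y=u'$. $\square$

## 4. Stability Analysis

### 4.1 Exponential stability result

**Theorem 1** (Baudouin, Seuret and Gouaisbaut [1]). *Let $\gamma>0$. Suppose that for some integer $N\ge0$ there are $\alpha>0$, $\beta\in\mathbb R$, $P\in\mathbb S^n$, $Q\in\mathbb R^{n\times(N+1)}$ and $T\in\mathbb S^{N+1}$ such that*

$$
\Phi_N=\begin{bmatrix}P&Q\\Q^\top&T\end{bmatrix}\succ0,\qquad
\Psi_N=\widetilde\Psi_N-\alpha\gamma\,\Psi_{N,2}-2\beta\gamma\,\Psi_{N,3}\prec0,\tag{8}
$$

*where*

$$
\widetilde\Psi_N=\begin{bmatrix}
\mathrm{He}(PA+\gamma QL_N\mathbf 1_N^*C)&PB-\gamma QL_N\mathbf 1_N&\Psi_{13}&\Psi_{14}\\
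\ast&0&-\beta B^\top C^\top&B^\top Q-\gamma\mathbf 1_N^\top L_N^\top T\\
\ast&\ast&0&-\gamma\mathbf 1_N^{*\top}T\\
\ast&\ast&\ast&\mathrm{He}(\gamma TL_N^2)
\end{bmatrix},
$$

$$
\begin{aligned}
\Psi_{13}&=-\gamma Q\mathbf 1_N^*-\alpha\gamma C^\top-\beta A^\top C^\top,\\
\Psi_{14}&=A^\top Q+\gamma C^\top\mathbf 1_N^{*\top}L_N^\top T+\gamma QL_N^2,\\
\Psi_{N,2}&=R_1^\top\mathcal I_{N+1}R_1,\qquad R_1=\begin{bmatrix}-\mathbf 1_{N+1}^*C&\mathbf 1_{N+1}&0&-L_{1,N+1}\end{bmatrix},\\
\Psi_{N,3}&=R_2^\top\mathcal I_{N+2}R_2,\qquad R_2=\begin{bmatrix}L_{N+2}\mathbf 1_{N+2}^*C&-L_{N+2}\mathbf 1_{N+2}&-\mathbf 1_{N+2}^*&L_{2,N+2}\end{bmatrix}.
\end{aligned}
$$

*Then system (1) is exponentially stable.*

The statement in [1] leaves the sign of $\beta$ unspecified. It is forced by (8): the third diagonal block of $\Psi_N$ is the scalar $-2\beta\gamma(N+3)^2$, so $\beta>0$.

### 4.2 Proof of the Stability Theorem

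By Lemma 2, it suffices to take a mode $(X,u)$ with eigenvalue $\lambda$ and show that $\operatorname{Re}\lambda<0$. Set

$$
z=\begin{bmatrix}X\\ [u]_N\end{bmatrix},\qquad \xi=\begin{bmatrix}X\\u(1)\\u'(0)\\ [u]_N\end{bmatrix}.
$$

We have $\xi\ne0$. Otherwise $X=0$ and $u(1)=u'(1)=0$, and the ODE $\gamma u''=\lambda u$ gives $u=0$.

*Step 1: the value of $\widetilde\Psi_N$ at $\xi$.* Block multiplication shows that

$$
\widetilde\Psi_N=\mathrm{He}\left(
\begin{bmatrix}P&Q&0\\0&0&0\\0&0&-1\\Q^\top&T&0\end{bmatrix}
\begin{bmatrix}A&B&0&0\\ \gamma L_N\mathbf 1_N^*C&-\gamma L_N\mathbf 1_N&-\gamma\mathbf 1_N^*&\gamma L_N^2\\ \alpha\gamma C+\beta CA&\beta CB&0&0\end{bmatrix}\right).
$$

By (6) and Property 1, the three block rows of the right factor send $\xi$ to $\lambda X$, to $\gamma[u'']_N=\lambda[u]_N$, and to $(\alpha\gamma+\beta\lambda)u(0)$. Therefore

$$
\xi^{\mathsf H}\widetilde\Psi_N\xi=2(\operatorname{Re}\lambda)\,z^{\mathsf H}\Phi_Nz-2\operatorname{Re}\big[(\alpha\gamma+\beta\lambda)\,u(0)\overline{u'(0)}\,\big].
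$$

Green's identity gives

$$
-u(0)\overline{u'(0)}=\int_0^1\big(u\,\overline{u'}\big)'\,dx=\|u'\|^2+\frac{\bar\lambda}{\gamma}\|u\|^2 .
$$

Substituting this and using $|\lambda|\,\|u\|=\gamma\|u''\|$, we obtain

$$
\xi^{\mathsf H}\widetilde\Psi_N\xi=2(\operatorname{Re}\lambda)\,W+2\alpha\gamma\|u'\|^2+2\beta\gamma\|u''\|^2,\tag{9}
$$

where $W=z^{\mathsf H}\Phi_Nz+\alpha\|u\|^2+\beta\|u'\|^2\ge0$.

*Step 2: the sign.* By Property 1, $R_1\xi=[u']_{N+1}$ and $R_2\xi=[u'']_{N+2}$. So (7) gives $\xi^{\mathsf H}\Psi_{N,2}\xi\le\|u'\|^2$ and $\xi^{\mathsf H}\Psi_{N,3}\xi\le\|u''\|^2$. Together with (8) and (9), this yields

$$
0>\xi^{\mathsf H}\Psi_N\xi\ge2(\operatorname{Re}\lambda)\,W .
$$

Hence $\operatorname{Re}\lambda<0$. $\square$

**Remark 2.** The number $W$ is the functional of [1] evaluated at the mode, and only its sign is used. The proof thus works unchanged with $\Phi_N\succeq0$ and $\alpha\ge0$, and with $2\alpha\gamma\Psi_{N,2}$ in place of $\alpha\gamma\Psi_{N,2}$. The factor $\alpha\gamma+\beta\lambda$ plays the role of a Popov multiplier.

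### 4.3 The norm of the initial datum

Exponential stability is defined in [1] with the $H^1$ norm of $u^0$, as in (5), but the last display of the theorem there shows the $L^2$ norm. If $K$ may depend on the datum, that display follows from (5). With $K$ independent of the datum it cannot hold near $t=0$: take $X^0=0$ and $u^0=\sin((j+\frac12)\pi x)$, and let $t\to0$, then $j\to\infty$. The following uniform version does hold.

**Corollary 1.** *Under (8), there are $K',\delta>0$ such that all solutions satisfy*

$$
E(t)\le K'\Big(1+\frac1t\Big)e^{-\delta t}\big(|X^0|^2+\|u^0\|^2\big),\qquad t>0 .
$$

*Proof.* Let $m=\sup_{0<t\le\tau}\sqrt t\,\|w(t)\|_1$. Since $\int_0^ts^{-1/2}(t-s)^{-1/2}ds=\pi$, formulas (3) and (4) give
$$m\le\|w^0\|_0+\pi\|F\|\sqrt\tau\,m\le\|w^0\|_0+\tfrac\pi4m .$$
So $m\le5\|w^0\|_0$. Now apply (5) starting from time $\min(t,\tau)$, and note that $\|w^0\|_0^2$ is equivalent to $|X^0|^2+\|u^0\|^2$. $\square$

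Since $\mathcal V$ is dense in $\mathcal H$, the flow and this estimate extend to all data in $\mathbb C^n\times L^2(0,1)$, compatible or not.

## 5. Conclusion and future works

The LMIs of [1] imply exponential stability because they cannot hold at the vector $\xi$ of a mode with $\operatorname{Re}\lambda\ge0$. The conditions are unchanged, so the numerical study of [1] applies as it stands.

The argument uses constant coefficients and does not compute $K$. For explicit constants, or for the time-varying coefficients mentioned in a remark of [1], a Lyapunov functional remains the appropriate tool. For other time-invariant parabolic couplings with a compact flow, the method suggests deriving LMIs directly from identities satisfied by the modes.
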